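# Approximation Schemes for Nearly Structured Elections

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask how well one can approximate the number of swaps of adjacent candidates needed to make an election group-separable, single-peaked, or single-crossing. The three domains turn out to differ. For group-separable elections, and for their caterpillar variant, we give deterministic $(1+\varepsilon)$-approximation algorithms. They run in quasi-polynomial time in general and in polynomial time for every fixed number of voters. The distances to the other two domains are APX-hard. This holds for a fixed number of voters in the single-peaked case, and for three voters in the single-crossing case.

## 1 Introduction

The swap distance from an election to a preference domain is the smallest number of swaps of adjacent candidates, summed over all votes, that brings the election into the domain. Real elections are rarely perfectly structured, so this number is a natural measure of how much structure they have. Computing it is NP-hard for the single-peaked domain (Erdélyi, Lackner, and Pfandler 2017) and for the single-crossing one (Lakhani, Peters, and Elkind 2019).

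Faliszewski et al. (2026) recently took up the third classic domain, that of group-separable (GS) elections (Inada 1964; Karpov 2019). They proved NP-hardness for its caterpillar (GS/cat) and balanced subdomains. They also gave exact algorithms whose running times are exponential in the number of candidates or in the distance. In their experiments the distance is often in the hundreds already for eight candidates, so for larger elections it is natural to turn to approximation.

Approximation algorithms are known for distances based on deleting voters or candidates (Elkind and Lackner 2014). For swaps, we know of no earlier approximation scheme or inapproximability result for any of the three domains; see also the survey of Elkind, Lackner, and Peters (2022). The model result concerns the identity domain, where the problem is Kemeny aggregation. It is NP-hard even for three voters (Peters 2026; Madarasi 2026), yet it has a polynomial-time approximation scheme (PTAS), due to Kenyon-Mathieu and Schudy (2007). We ask which of the classic domains can be approximated equally well.

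| Domain | Exact computation | Fixed number of voters | Any number of voters |
|---|---|---|---|
| GS | left open in [F] | PTAS [T4.1] | QPTAS [T4.3] |
| GS/cat | NP-hard for 4 voters [F] | PTAS [T4.1] | QPTAS [T4.3] |
| Single-Peaked | NP-hard [ELP] | APX-hard for some $n$ [T3.3] | APX-hard [T3.3] |
| Single-Crossing | NP-hard [LPE, F] | APX-hard for $n=3$ [T3.1] | APX-hard [T3.1] |

*Table 1: Approximability of the swap distance for elections with $n$ voters. A QPTAS is an approximation scheme with quasi-polynomial running time. F stands for Faliszewski et al. (2026), ELP for Erdélyi, Lackner, and Pfandler (2017), and LPE for Lakhani, Peters, and Elkind (2019).*

**Contributions.** We separate group-separability from the other two domains (see Table 1).

1. The distances to GS and GS/cat can be approximated within $1+\varepsilon$ in quasi-polynomial time. Hence they are not APX-hard, unless NP has quasi-polynomial algorithms. For every fixed number of voters we obtain a PTAS.
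2. The distances to the single-peaked and single-crossing domains are APX-hard, even for a fixed number of voters. For single-crossing elections with a fixed number of voters, even NP-hardness is listed as open by Faliszewski et al. (2026).

Our schemes have large exponents and are not meant for practical use. We do not obtain a PTAS when the number of voters is part of the input.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$ and use $\triangle$ for the symmetric difference. Logarithms are binary.

**Elections and Swaps.** An election $E=(C,V)$ has $m\ge 2$ candidates and $n$ votes, each a linear order over $C$. The position of candidate $a$ in vote $v$ is $\mathrm{pos}_v(a)$, and $v[p]$ is the set of the $p$ top candidates of $v$. An *inversion* between two votes is a pair of candidates that they order differently. The number of inversions is their swap distance, $\mathrm{dist}(u,v)$.

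**Preference Domains.** A *cluster* of a rooted binary tree with leaf set $C$ is the set of leaves below a node. An election is:

- **single-peaked** if there is an order of $C$, the *axis*, in which all the sets $v[p]$ are intervals;
- **single-crossing** if the voters can be ordered so that, along this order, the preference between any two candidates changes at most once;
- **group-separable (GS)** if there is a tree whose clusters are intervals in every vote;
- **caterpillar GS (GS/cat)** if there is such a tree whose clusters of size at least two form a chain.

**Distance From a Domain.** A *solution* for $E$ in a domain $\mathcal X$ is a list of orders $(u_v)_{v\in V}$ that forms an $\mathcal X$ election. Its *cost* is $\sum_v \mathrm{dist}(v,u_v)$, and $\mathrm{dist}(E,\mathcal X)$ is the minimum cost. We call this distance *APX-hard* if, for some $\varepsilon>0$, approximating it within $1+\varepsilon$ is NP-hard.

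**Working With Trees.** For GS and GS/cat, we regard the tree as a part of the solution. If $u_v$ ranks $p$ candidates above a cluster $Q$, then the *ends* of $Q$ in $u_v$ are $\partial_vQ=\{p,\,p+|Q|\}$.

Deleting candidates from a solution leaves a solution. To *insert* a new candidate *at* $Q$, we make it the sibling of $Q$ and place it, in each $u_v$ separately, directly above or directly below $Q$. A caterpillar remains a caterpillar if $|Q|\ge2$, or if $Q$ is a singleton contained in all clusters of size at least two.

For disjoint $A,B\subseteq C$, let $x_v$ count the pairs in $A\times B$ whose first member is ranked higher by $v$, and let
$$\mathrm{sc}(A,B)=\sum_v\min(x_v,\ |A||B|-x_v).$$
The cheapest solution with a given tree costs the sum of $\mathrm{sc}(A,B)$ over all pairs of sibling clusters. Faliszewski et al. (2026) evaluate the resulting recurrence
$$\mathrm{opt}(X)=\min_{X=A\,\dot\cup\,B}\big(\mathrm{sc}(A,B)+\mathrm{opt}(A)+\mathrm{opt}(B)\big)\tag{1}$$
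over all subsets of $C$. For GS/cat, one of $A$ and $B$ must be a singleton. If we restrict (1) to a family $\mathcal F$ of sets, it finds the cheapest solution whose clusters all lie in $\mathcal F$, in time polynomial in $n$, $m$, and $|\mathcal F|$.

Results marked with $\star$ are proved in the appendix.

## 3 Hardness of Approximating Distances to Domains

Both of our reductions start from Independent Set. We write $\alpha(G)$ for the independence number of a graph $G$.

**Single-Crossing Elections.** Two votes are always single-crossing, so the number of voters in the next theorem is optimal. We place the candidates in the plane and let the voters sort them by $x$, $x+y$, and $y$. Ties are broken so that certain pairs cross twice. Each such pair has to be repaired in one of the three votes, and repairs made on a common line get a discount.

**Theorem 3.1** ($\star$)**.** *The swap distance to the single-crossing domain is APX-hard, even for elections with three voters.*

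**Single-Peaked Elections.** This case is more involved. A single-peaked vote merges the two sides of the axis, so it can only relate candidates on the left to candidates on the right in an order-preserving way. We therefore need hard graphs that are built from order-preserving matchings.

A *monotone map* is a strictly increasing partial function from $[N]$ to $[N]$. A graph on $[N]$ is *$d$-monotone* if it is given by $d$ monotone maps, and the pairs $\{i,\psi(i)\}$, over these maps $\psi$, list each edge exactly once. We assemble the following auxiliary lemma from standard PCP components and monotone expanders.

**Lemma 3.2** ($\star$)**.** *There are constants $d$ and $\delta>0$ such that, given a $d$-monotone graph $G$ on $[N]$ and an integer $k$, it is NP-hard to distinguish $\alpha(G)\ge k$ from $\alpha(G)\le k-\delta N$.*

We represent each vertex by one pair of candidates on each side of the axis, and each monotone map by a constant number of votes.

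**Theorem 3.3** ($\star$)**.** *There is a constant $n_0$ such that the swap distance to the single-peaked domain is APX-hard for elections with $n_0$ voters.*

## 4 Algorithmic Results

Both of our algorithms rely on modifying an optimal solution, at a small loss, so that its clusters have short descriptions. We move the candidates in small groups to positions that are nearly best for them. Such group-by-group replacement is familiar from dense optimization problems (Goldreich, Goldwasser, and Ron 1998), where it gives additive guarantees. Here the loss must be small relative to the optimum, which may be tiny.

### 4.1 Fixed Number of Voters

We view a candidate as the point of $[m]^n$ given by its positions in the votes. We group these points into cells whose size is proportional to their cost, as in the clustering coresets of Har-Peled and Mazumdar (2004). At each scale, only a constant number of cells lie near the ends of a given cluster. Thus $O(\log m)$ bits describe the cluster.

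**Theorem 4.1.** *For $\mathcal X\in\{\mathrm{GS},\mathrm{GS/cat}\}$ and $\varepsilon\in(0,1/2]$, a solution of cost at most $(1+\varepsilon)\,\mathrm{dist}(E,\mathcal X)$ can be computed in time $m^{(n/\varepsilon)^{O(n)}}$.*

*Proof.* We construct a family of this size that contains all clusters of some near-optimal solution, and then apply (1). Let $L\ge4$ be a sufficiently large power of two with $L=\Theta(1/\varepsilon)$. Put $K=L^2+2L$ and $\eta=L^{-3}$.

*Making copies.* Take an optimal solution and replace each candidate $a$ by copies $a^1,\dots,a^K$. In every $u_v$, they take the place of $a$, in increasing or decreasing order of their indices. For GS, we replace each leaf by a subtree. For GS/cat, we list the candidates so that the clusters of size at least two are prefixes, and we expand each $a$ in this list to $a^1,\dots,a^K$. In each vote, the copies of $a$ go on the side of the preceding prefix on which $a$ was, and the copies of the first candidate are ranked in increasing order.

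Call a cluster *allowed* if $\mathcal X=\mathrm{GS}$, or if it contains the first copy of the expanded list. Inserting at allowed clusters keeps the solution in $\mathcal X$.

Let $\tilde v$ be $v$ with each candidate replaced by its copies, in the same internal order as in $u_v$. We count inversions between $\tilde v$, which stays fixed, and $u_v$, which will change. Let $\Phi$ be the total number of inversions between copies with different indices. Initially $\Phi\le K^2\,\mathrm{dist}(E,\mathcal X)$.

*One round.* Call the $L^2$ indices $k$ with $L<k\le K-L$ *active*. For each active $k$ in turn, we delete all copies with index $k$ and insert them again as follows. In this paragraph and in Claim 4.2, the orders $u_v$ and the clusters are those after the deletion.

For $i\in[m]$, let $a$ be the $i$-th candidate of $v$, and let $P_v(i)$ be the set of remaining copies that $\tilde v$ ranks above $a^k$. These sets are nested, and $(K-1)(i-1)\le|P_v(i)|\le(K-1)i$. For $x\in[m]^V$ and a cluster $Q$, define
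$$b(x,Q)=\sum_v\min_{p\in\partial_vQ}\big|P_v(x_v)\triangle u_v[p]\big|,\qquad R(x)=\min_{Q\text{ allowed}}b(x,Q).$$
Replacing $x$ by $x'$ changes either function by at most $2Kn\|x-x'\|_\infty$.

Let $x(a)=(\mathrm{pos}_v(a))_{v\in V}$. Inserting $a^k$ at $Q$, on the better side in each vote, creates exactly $b(x(a),Q)$ inversions with the remaining copies. Before the deletion, $a^k$ had at least $R(x(a))$ such inversions. To see this, take the smallest cluster that contained $a^k$ and some remaining copy. Its remaining copies form an allowed cluster, and $a^k$ was at one of its ends in each vote.

Cover $[m]^V$ by the usual nested dyadic cubes with sides $1,2,\dots,2^{\lceil\log m\rceil}$. A cube of side $s$ is *flat* if $2Kn(s-1)\le\eta R(x)$ for all its points $x\in[m]^V$. Cubes of side $1$ are flat, so the maximal flat cubes, which we call *cells*, partition $[m]^V$. For each cell, choose a point $x$ in it and an allowed cluster $Q$ that together minimize $b(x,Q)$. We call $Q$ the *target* of the cell. If $Q_a$ is the target of the cell containing $x(a)$, then
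$$b(x(a),Q_a)\le(1+\eta)R(x(a)).\tag{2}$$
We insert each $a^k$ at $Q_a$. Copies with the same target are inserted in a fixed order of $C$, each at the cluster created by the previous one. By (2), the round multiplies $\Phi$ by at most $1+\eta$.

**Claim 4.2.** *From $E$ and $L$ alone, one can list $m^{(n/\varepsilon)^{O(n)}}$ sets that include $A(S)=\{a: Q_a\subseteq S\}$ for every round and every cluster $S$.*

*Proof.* Let $\lambda=17Kn/\eta$. For a point $x$, let $\rho(x)$ be the maximum, over the voters $v$, of the distance from $(K-1)x_v$ to $\partial_vS$. Call a cube of side $s$ *close* if it contains a point $x$ with $\rho(x)\le\lambda s$. There are $O(n/\eta)^n$ close cubes of each side, and the largest cube is close.

We describe $A(S)$ by giving the ends of $S$ in all votes and two bits per close cube. These bits say whether the cube is a cell and whether its target is contained in $S$. There are $m^{(n/\varepsilon)^{O(n)}}$ such descriptions. The description tells us whether the cell of $x(a)$ is close and, if so, whether $a\in A(S)$.

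Suppose that the cell of $x(a)$ has side $s$ and is not close. Its parent cube is not flat, so $R(x(a))\le4Kns/\eta+4Kns$. By (2), $b(x(a),Q_a)\le16Kns/\eta$. Since $|P_v(i)\triangle u_v[p]|\ge|(K-1)i-p|-K$, in every vote $Q_a$ has an end within distance $\lambda s$ of $(K-1)\,\mathrm{pos}_v(a)$.

Take a voter $v$ who attains $\rho(x(a))>\lambda s$. If $(K-1)\,\mathrm{pos}_v(a)$ lies between the ends of $S$, then an end of $Q_a$ lies strictly between them, so $Q_a\subseteq S$. Otherwise an end of $Q_a$ lies strictly outside them, so $Q_a\not\subseteq S$. In either case the description decides whether $a\in A(S)$. $\square$

Consider a cluster just after round $k$, and the set of candidates $a$ for which it contains $a^k$. This set is either a singleton or has the form $A(S_1)\cup A(S_2)\cup(A(S)\cap I)$. Here $S_1$ and $S_2$ are the children of $S$, if any, and $I$ is a prefix of the fixed order of $C$. Later rounds create no new nonempty sets of this kind for index $k$. So, at the end, all these sets belong to a computable family $\mathcal A$ of size $m^{(n/\varepsilon)^{O(n)}}$. Moreover, $\Phi\le e^{1/L}K^2\,\mathrm{dist}(E,\mathcal X)$.

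*Copies with equal indices.* Suppose that $k$ is active, that $a^k$ and $c^k$ form an inversion for voter $v$, and that $a$ and $c$ are $t$ positions apart in $v$. At least $2Lt$ copies with other indices lie between them in $\tilde v$. Each of these is inverted with $a^k$ or with $c^k$, so one of the two has at least $Lt$ such inversions. Charge the pair to that copy. A copy with $\beta$ such inversions in this vote is charged at most $2\beta/L$ times. Hence there are at most $4\Phi/L$ inversions between active copies with equal indices.

*Choosing one copy.* Let $\kappa$ assign active indices to the candidates uniformly and pairwise independently. As $L^2$ is a power of two, affine maps over a binary field give a sample space of size $O(m^2+L^4)$. Keep only the copies $a^{\kappa(a)}$. This gives a solution for $E$ with expected cost at most
$$(1+4/L)\,\Phi/L^4\le(1+4/L)\,e^{1/L}(1+2/L)^2\,\mathrm{dist}(E,\mathcal X)\le(1+\varepsilon)\,\mathrm{dist}(E,\mathcal X).$$
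Each of its clusters has the form $\bigcup_k\big(A_k\cap\kappa^{-1}(k)\big)$ with $A_k\in\mathcal A$. We run (1) on the family of all such sets, over all $\kappa$ in the sample space. $\square$

### 4.2 Arbitrary Number of Voters

With many voters there are too many cells. We also cannot pass to a small uniform sample of the voters, because a few of them may account for most of the cost. Instead, we build the tree by recursive splitting.

**Theorem 4.3.** *For $\mathcal X\in\{\mathrm{GS},\mathrm{GS/cat}\}$ and $\varepsilon\in(0,1/2]$, a solution of cost at most $(1+\varepsilon)\,\mathrm{dist}(E,\mathcal X)$ can be computed in time $(nm)^{(\varepsilon^{-1}\log m)^{O(1)}}$.*

For the recursion, an *instance* is an election together with some disjoint sets of candidates, called *blocks*, each of size at least two. The other candidates are *free*, and $F$ denotes their set. The leaves of a solution's tree are now the blocks and the free candidates. As before, all clusters must be intervals in each $u_v$. In addition, $u_v$ must order each block as $v$ does. For GS/cat there is at most one block, and the clusters of size at least two must form a chain.

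A union $S$ of leaves is *balanced* if $|F|/3\le|S\cap F|\le2|F|/3$. For GS/cat we also require that $S$ contains the block, if there is one.

**Lemma 4.4** ($\star$)**.** *Let $\eta>0$ be below a suitable absolute constant. Given an instance with $q$ blocks and $|F|\ge6$, in time $2^q(nm)^{(\eta^{-1}\log m)^{O(1)}}$ one can list balanced sets, one of which is a cluster of a solution whose cost is at most $1+O(\eta)$ times the optimum.*

The idea is as follows. If the optimum is $\Delta$ swaps per voter, then an interval of one vote describes a balanced cluster up to $O(\sqrt\Delta)$ errors. We remove the errors in $O(1/\eta)$ rounds. Each round needs an estimate of what every candidate would pay inside and outside the cluster, and polylogarithmically many guessed bits provide all these estimates.

*Proof of Theorem 4.3.* A balanced set $S$ defines two instances. The inner one is the restriction to $S$. In the outer one, $S$ becomes a single block. Solutions of the two combine into a solution in which $S$ is a cluster, and their costs add up. Every solution with cluster $S$ arises in this way.

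We start without blocks. For each set listed by Lemma 4.4 we solve both instances recursively, and we return the best combination. The recursion has depth $O(\log m)$, so there are always $O(\log m)$ blocks. Once $|F|<6$, we solve the instance exactly in polynomial time: for GS by applying (1) to unions of leaves, and for GS/cat by trying all trees. The approximation ratio is $(1+O(\eta))^{O(\log m)}$. Taking $\eta$ to be a small constant multiple of $\varepsilon/\log m$ gives the claimed ratio and running time. $\square$

## 5 Conclusions

The swap distance to group-separability can be approximated arbitrarily well, whereas the distances to the single-peaked and single-crossing domains are APX-hard. The main question we leave open is whether GS and GS/cat have a PTAS for an unbounded number of voters. Our algorithms do not cover balanced GS, because inserting a candidate unbalances the tree. It would also be good to know whether the two APX-hard distances can be approximated within a constant factor.

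## A Additional Material for Section 3

For a vertex set $I$, let $e(I)$ be the number of edges inside $I$. Deleting one endpoint of each such edge shows that $|I|-e(I)\le\alpha(G)$.

### A.1 Proof of Theorem 3.1

For some $\delta>0$, it is NP-hard to distinguish $\alpha(G)\ge k$ from $\alpha(G)\le k-\delta N$ in cubic graphs with $N$ vertices (Alimonti and Kann 2000; Chlebík and Chlebíková 2006). It therefore suffices to build a three-voter election whose distance is $14N-\alpha(G)$. Let $G$ have vertex set $[N]$ and edges $e_1,\dots,e_M$, where $M=3N/2$.

*Construction.* For each vertex $i$, take the point $O_i=(i,-10Ni)$. For each edge $e_t=\{i,j\}$ with $i<j$, take
$$P_t=(i,\,10Nt),\qquad R_t=(N+t,\,10Nt),\qquad Q_t=(j,\,10Nt+N+t-j).$$
We consider vertical, diagonal, and horizontal lines, on which $x$, $x+y$, and $y$, respectively, are constant. The only lines with more than one point are the lines $x=i$ for $i\in[N]$, with four points each, the horizontal lines $P_tR_t$, and the diagonal lines $R_tQ_t$.

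Each line through a point gets a *price*. It is $4$ for the vertical line through $O_i$, it is $2$ for the other two lines through $O_i$, and it is $3$ for all the remaining lines.

At each point $p$ we put two candidates, $p$ and $p'$. On a line with price $\pi$ and $r$ points we also put $\pi-r$ *filler* candidates. We locate them greedily so that the other two lines through a filler contain no other candidate.

Voters 1, 2, and 3 sort the candidates by $x$, $x+y$, and $y$, respectively. Within a line with points $p_1,\dots,p_r$, voters 1 and 3 use the order
$$p_1,\dots,p_r,\ \text{fillers},\ p'_1,\dots,p'_r.$$
Voter 2 does the same with primed and unprimed candidates exchanged.

To fix the order of the voters we use dummies, as Faliszewski et al. (2026) do. We append two lists of $14N+2$ new candidates to each vote. Voter 1 reverses neither list, voter 2 reverses the first, and voter 3 reverses both.

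*Cost of a line.* Consider reversing the pairs $\{p,p'\}$ for a set $Z$ of $s$ points on one line, in the corresponding vote. A candidate that lies between $p$ and $p'$ must become inverted with one of them. So, besides the $s$ pairs themselves, we pay $s(\pi-r)$ for the fillers. We also pay at least one inversion for every two points of the line of which at least one is in $Z$. The total is at least
$$s+s(\pi-r)+s(r-s)+\tbinom s2=\pi s-\tbinom s2.$$
This bound is attained by moving the pairs $p'_i,p_i$ of $Z$, in increasing order of $i$, directly behind the fillers.

*Lower bound.* A solution of cost at most $14N$ cannot reverse the first and the last dummy of a list. Hence voter 2 is in the middle of its single-crossing order. Each pair $\{p,p'\}$ must then be reversed in some vote, and we assign $p$ to the corresponding line. If line $\ell$ has price $\pi_\ell$ and receives $s_\ell$ points, the cost is at least
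$$3(N+3M)+\sum_\ell\Big((\pi_\ell-3)s_\ell-\tbinom{s_\ell}2\Big).\tag{3}$$
Let $I$ be the set of vertices whose vertical line receives all its four points. The three lines through $O_i$ contribute $-2$ to the sum if $i\in I$, and at least $-1$ otherwise. The lines $P_tR_t$ and $R_tQ_t$ together contribute at least $-1$, and they contribute $0$ if $e_t\subseteq I$. All other lines contribute $0$. So (3) is at least $14N-|I|+e(I)\ge14N-\alpha(G)$.

*Upper bound.* Let $I$ be a maximum independent set. For $i\in I$, assign all four points of the line $x=i$ to that line. Assign the remaining points $O_i$ and $P_t$ to their horizontal lines, and the remaining points $Q_t$ to their diagonal lines. Assign $R_t$ to a line through it that received $P_t$ or $Q_t$. Now (3) equals $14N-\alpha(G)$, and we can reverse the assigned pairs at this cost.

Afterwards, each pair $\{p,p'\}$ crosses at most once, and so does each pair involving a dummy. Consider two candidates at different locations. If no voter has them on a common line, then their order by $x+y$ agrees with their order by $x$ or by $y$. If they share a vertical line, voters 2 and 3 agree on them. If they share a horizontal line, voters 1 and 2 agree. If they share a diagonal line, voters 1 and 3 disagree. In no case do they cross twice. $\square$

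### A.2 Proof of Lemma 3.2

We use three known results.

- **PCP theorem** (Arora et al. 1998). For some $\delta_0>0$, it is NP-hard to distinguish satisfiable 3-CNF formulas from those in which every assignment violates at least a $\delta_0$ fraction of the clauses. We call the latter *bad*.
- **Proofs of proximity** (Ben-Sasson et al. 2006; Dinur 2007). For every $\rho>0$, a Boolean circuit with input $w$ can be turned in polynomial time into a list of constraints, each reading $O_\rho(1)$ bits of $w$ and of an auxiliary proof. If the circuit accepts $w$, some proof satisfies all the constraints. If $w$ has relative Hamming distance at least $\rho$ from all accepted inputs, every proof violates at least half of them.
- **Monotone expanders** (Bourgain and Yehudayoff 2013). There are constants $d_0$ and $\gamma>0$ such that, for every sufficiently large $J$, one can construct in polynomial time $d_0$ monotone maps on $[J]$ with $|\bigcup_\psi\psi(A)|\ge(1+\gamma)|A|$ whenever $|A|\le J/2$.

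PCPs with a prescribed query structure were studied, e.g., by Dinur and Meir (2011). We first build one whose queries are invariant under shifts, and then turn the shifts into monotone maps. Take a formula with $M$ clauses, where $M$ is large, and index the clauses by $\mathbb Z_M$.

*Step 1: Variables as directions.* Let $r=\lceil\log M\rceil$, let $s$ be the least integer with $r^{s-1}\ge3M$, let $\ell=rs$, and let $p\in(2\ell,4\ell]$ be a prime. Then $s=O(\log M/\log\log M)$ and $p^s=M^{O(1)}$. Give each variable $i$ its own vector $a_i\in\{1\}\times\{0,\dots,r-1\}^{s-1}\subseteq\mathbb F_p^s$.

For every assignment $x$, interpolation and homogenization give a homogeneous polynomial $f$ of degree $\ell$ with $f(a_i)=x_i$ for all $i$. For every $t\in\mathbb F_p^s$, the coefficient of $\lambda^\ell$ in $f(t+\lambda a_i)$ is then $x_i$.

Encode field elements by a Hadamard code $H$ of length at most $2p$. A *line word* is a string $(H(g(\lambda)))_{\lambda\in\mathbb F_p}$, where $g$ is a polynomial of degree at most $\ell$. Its *value* is the coefficient of $\lambda^\ell$ in $g$. Distinct line words have relative distance above $1/4$. For a clause $c$, let $W_c$ be the set of triples of line words whose values are Boolean and satisfy $c$. A circuit of size $p^{O(1)}$ recognizes $W_c$, and we take its proof of proximity with $\rho=1/48$. There are only eight different circuits, so we may assume that their lists of constraints have equal lengths.

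Consider a table $\mu$ with one entry for each $(c,t)\in\mathbb Z_M\times\mathbb F_p^s$. An entry has three parts, with $B=(\log M)^{O(1)}$ bits in total. Their intended contents are:

1. the string $H(f(t))$;
2. the line words of $\lambda\mapsto f(t+\lambda a_i)$ for the three variables $i$ of $c$;
3. a proof of proximity of the second part to $W_c$.

Our test picks $c,h\in\mathbb Z_M$ and $t$ uniformly at random. It checks a random proximity constraint on $\mu(c,t)$. It also picks a random bit of the second part of $\mu(c,t)$, which belongs to some $i$ and $\lambda$, and compares it with the corresponding bit of the first part of $\mu(c+h,\,t+\lambda a_i)$. For a satisfiable formula, the intended table always passes.

Suppose that the formula is bad. Fix $c'=c+h$ and $t$; then $c$ is still uniform. Let $y_i$ be the concatenation, over $\lambda$, of the first parts of $\mu(c',t+\lambda a_i)$. Set $x_i=1$ exactly if $y_i$ is within distance $1/8$ of a line word of value $1$. If $x$ violates $c$, then the triple of strings $y_i$ for the variables of $c$ has distance at least $1/24$ from $W_c$. So the second part of $\mu(c,t)$ has distance at least $1/48$ from this triple or from $W_c$. Thus every table fails with probability at least $\delta_0/48$.

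*Step 2: Boolean entries.* Let $r'=\lceil\sqrt{\log M}\,\rceil$. Choose distinct sets $A_1,\dots,A_B\subseteq[r']$, all of the same constant size. For a Boolean table $X$ on $\mathbb Z_M\times\mathbb F_p^s\times\mathbb F_2^{r'}$ and for $z\in\mathbb F_2^{r'}$, define a table $\mu^z$ whose $j$-th bit is
$$\mu^z(c,t)_j=\bigoplus_{A\subseteq A_j}X(c,t,z+\mathbf 1_A).$$
The new test runs the old one on $\mu^z$ for a random $z$. The bound for bad formulas holds for each $z$. Conversely, if $X(c,t,z)=\bigoplus_j\mu(c,t)_j\prod_{i\in A_j}z_i$, then $\mu^z=\mu$ for all $z$.

Put $\Gamma=\mathbb F_p^s\times\mathbb F_2^{r'}$. The test now has the following form. It picks a uniform $(c,g)\in\mathbb Z_M\times\Gamma$ and, independently, a uniform seed $\omega$ from a set $\Omega$ of polynomial size. It reads $q=O(1)$ bits, the $j$-th of which is $X(c+h_j,\,g+\sigma_j)$. Here $h$ and $h_j\in\{0,h\}$ depend only on $\omega$, and $\sigma_j\in\Gamma$ depends only on $\omega$ and $c$.

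*Step 3: From shifts to increasing sequences.* Write $\Gamma=\prod_{i=1}^D\mathbb Z_{p_i}$, where $D=s+r'$. Define the integer boxes $Y=\prod_i[0,Dp_i)$ and $Y^+=\prod_i[0,(D+1)p_i)$. Then $|Y^+|\le3|Y|=M^{O(1)}$. Let $\bar y\in\Gamma$ be the residue of $y$, and let $\langle g\rangle\in\prod_i[0,p_i)$ be the representative of $g\in\Gamma$.

We introduce $N_1=M|Y^+|$ Boolean variables $X'(c,y)$, for $0\le c<M$ and $y\in Y^+$, and order them lexicographically. Each $y\in Y$ defines a table
$$X^y(c,g)=X'(c,\ y+\langle g-\bar y\rangle).$$
We run the test on $X^y$ for a random $y\in Y$. Again the bound for bad formulas is preserved, and setting $X'(c,y)=X(c,\bar y)$ gives $X^y=X$ for all $y$.

Regard each outcome of the random choices as a constraint. With $g'=g-\bar y$, its $j$-th variable is $X'(c+h_j \bmod M,\ y+\langle g'+\sigma_j\rangle)$. Fix $\omega$, $g'$, and whether $c+h\ge M$. This variable then strictly increases with $(c,y)$.

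Call a sequence of constraints a *layer* if, for every $j$, the $j$-th variable strictly increases along it. We have obtained $J=2|\Omega||\Gamma|$ layers with at least $JN_1/6$ constraints in total. For a bad formula, every assignment violates at least $\delta_1JN_1$ of them, where $\delta_1=\delta_0/288$.

*Step 4: Constantly many layers.* We use expander replacement (Papadimitriou and Yannakakis 1991) in an order-preserving form; compare Dvir and Wigderson (2010). Make a copy $(i,\xi)$ of each variable $\xi$ for each $i\in[J]$, and order the copies lexicographically. Let layer $i$ read the copies $(i,\cdot)$. Then all $J$ layers concatenate into one. For each expander map $\psi$, add a layer that consists of the equalities between $(i,\xi)$ and $(\psi(i),\xi)$. Satisfiability is preserved.

Suppose that the formula is bad, and that $b$ copies disagree with the majority values of their variables. By expansion, at least $\gamma b$ equalities are violated. Each copy occurs in at most $q$ of the other constraints, so at least $\delta_1JN_1-qb$ of those are violated. Hence $\Omega(JN_1)$ constraints are violated, whatever $b$ is.

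*Step 5: The graph.* Following Feige et al. (1996), create a vertex for each constraint and each assignment to its variables that satisfies it. Join two vertices if they disagree on a variable. The independence number is the largest number of constraints that can be satisfied together. The graph has $N=O(JN_1)$ vertices, so letting $k$ be the number of constraints gives the required gap.

Group the vertices by their layer and their tuple of assigned bits. Order each group as in its layer, and concatenate the $O(1)$ groups. Fix two groups, and positions $j$ and $j'$ at which their tuples have different bits. The relation "the $j$-th variable of the first vertex is the $j'$-th variable of the second" is a monotone map. These $O(1)$ maps give exactly the edges, and we restrict their domains to remove repetitions. $\square$

### A.3 Proof of Theorem 3.3

Take a graph $G$ on $[N]$ from Lemma 3.2, with $M\le dN$ edges. Let $\Psi$ be the list of its $d$ maps and their inverses.

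*Candidates.* For each $i\in[N]$ we have a candidate $z_i$ and two *twin pairs*, $\{a_i^0,a_i^1\}$ and $\{b_i^0,b_i^1\}$. For $x,y\in\{0,1\}^N$, let $\sigma(x,y)$ be the order
$$a_N^{1-x_N},a_N^{x_N},\dots,a_1^{1-x_1},a_1^{x_1},\ z_1,\dots,z_N,\ b_1^{y_1},b_1^{1-y_1},\dots,b_N^{y_N},b_N^{1-y_N}.$$

*Votes.* There are two *anchor votes*, namely $\sigma(\mathbf 0,\mathbf 0)$ and the reverse of $\sigma(\mathbf 1,\mathbf 1)$. They agree exactly on the twin pairs.

For a monotone map $\psi$ and bits $\xi,\zeta$, the *test vote* $w(\psi,\xi,\zeta)$ starts with $z_1,\dots,z_N$ and continues with the following segments:

- $(a_i^\xi,\,b_j^\zeta,\,a_i^{1-\xi},\,b_j^{1-\zeta})$ whenever $\psi(i)=j$;
- $(a_i^\xi,\,a_i^{1-\xi})$ for each $i$ outside the domain of $\psi$;
- $(b_j^\zeta,\,b_j^{1-\zeta})$ for each $j$ outside its image.

As $\psi$ is monotone, we can order the segments so that both $i$ and $j$ increase. The *value* of this vote at $(x,y)$ is
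$$|\{i:x_i\ne\xi\}|+|\{j:y_j\ne\zeta\}|+|\{i\in\mathrm{dom}\,\psi:\ x_i\ne\xi\text{ or }y_{\psi(i)}\ne\zeta\}|.$$

We include the test votes $w(\emptyset,1,1)$, $w(\mathrm{id},0,0)$, and $w(\mathrm{id},1,1)$. With $I=\{i:x_i=y_i=1\}$, their values sum to $5N-2|I|$. For each $\psi\in\Psi$ we also include $w(\psi,0,0)$, $w(\psi,0,1)$, $w(\psi,1,0)$, and $w(\emptyset,1,1)$. Their values sum to
$$4N+2|\mathrm{dom}\,\psi|+|\{i\in\mathrm{dom}\,\psi:\ x_i=y_{\psi(i)}=1\}|.$$
Altogether there are $n_0=8d+5$ voters. Put $T=(8d+5)N+4M$. The total value is at least $T-2|I|+2e(I)$, with equality if $x=y$. Hence its minimum is $T-2\alpha(G)$.

We show that the distance is $2N+T-2\alpha(G)$, up to an additive $O(\sqrt N)$. Since $T=O(N)$, the theorem follows.

*Upper bound.* Use the axis $\sigma(x,y)$. Turn the anchor votes into this axis and its reverse, which takes $2N$ swaps. A test vote becomes single-peaked once we rearrange each segment so that $a_i^{x_i}$ and $b_j^{y_j}$ precede their twins. In a short segment, reversing the pair takes one swap. In a long one, reversing one pair takes two swaps and reversing both takes three. So a test vote costs at most its value.

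*Lower bound.* Take an optimal solution; its cost is $O(N)$. Let $u$ and $u'$ replace the two anchor votes. Orient the axis so that their top candidates have axis positions $p\le p'$. The votes $u$ and $u'$ agree on all pairs among the first $p$ candidates of the axis, and on all pairs among the last $m-p'+1$. They agree on only $O(N)$ pairs in total. Hence all but $O(\sqrt N)$ candidates have axis positions in $[p,p']$. Call these candidates *central*. The vote $u$ ranks them along the axis, and $u'$ ranks them in reverse.

By averaging, some central $z\in\{z_1,\dots,z_N\}$ takes part in only $O(1)$ inversions over all voters. Call a twin pair *good* if both its members are central and neither is inverted with $z$ for any voter. All but $O(\sqrt N)$ twin pairs are good.

The members of a good pair are on the same side of $z$ in $u$, and therefore on the axis. Let $x_i$ or $y_i$ be the superscript of the member closer to $z$, and choose the remaining bits arbitrarily. The solution's replacement of a test vote ranks $z$ above both members. By single-peakedness, it ranks the closer member above the other one.

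It follows that a good pair with $x_i\ne\xi$, or with $y_j\ne\zeta$, is inverted for the voter $w(\psi,\xi,\zeta)$. In a long segment this forces a further inversion, between an $a$-candidate and a $b$-candidate of that segment. So each test vote costs at least its value minus $O(\sqrt N)$.

Finally, the anchor votes agree on each good pair, while $u$ and $u'$ disagree on it. Thus the anchor votes cost at least $2N-O(\sqrt N)$. $\square$

## B Additional Material for Section 4

We prove Lemma 4.4. Throughout, $\mathbb E$ denotes the average over the voters, and costs are divided by $n$. To *guess* a value means to try all possibilities.

If $|u[p]\setminus v[p]|=t$, then $u$ and $v$ have at least $t^2$ inversions. Karpinski and Schudy (2011) use the same observation. Applying it at both ends, we see that if $Q$ is an interval of $u$ and $\hat Q$ occupies the same positions in $v$, then
$$|Q\triangle\hat Q|\le4\sqrt{\mathrm{dist}(u,v)}.\tag{4}$$

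Given a solution, a candidate $a$, and a cluster $Q$, define
$$\begin{aligned}
\mathrm{inv}(a)&=\mathbb E\,\big|v[\mathrm{pos}_v(a)]\triangle u_v[\mathrm{pos}_{u_v}(a)]\big|,\\
\mathrm{ins}(a,Q)&=\mathbb E\min_{p\in\partial_vQ}\big|v[\mathrm{pos}_v(a)]\triangle u_v[p]\big|,\\
\mathrm{gap}(a,Q)&=\mathbb E\min_{p\in\partial_vQ}\big|\mathrm{pos}_{u_v}(a)-p\big|.
\end{aligned}$$
The value $\mathrm{inv}(a)$ is the average number of inversions that involve $a$, so these values sum to twice the cost. Moving a free candidate $a$ to the better end of $Q$ in each vote leaves it with at most $\mathrm{ins}(a,Q)$ inversions on average. By the triangle inequality,
$$|\mathrm{ins}(a,Q)-\mathrm{gap}(a,Q)|\le\mathrm{inv}(a).\tag{5}$$

### B.1 Few Clusters Represent All Positions

**Lemma B.1.** *Let $\theta\in(0,1)$ and $h\ge2$, and let $S\ne C$ be a cluster of a solution with $|S|\ge h$. There are nonempty families $\mathcal I$ and $\mathcal O$, each of $O(\theta^{-2}\log^2m)$ clusters of size at least $h$, with the following properties.*

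1. *The members of $\mathcal I$ are subsets of $S$, and the members of $\mathcal O$ are not proper subsets of $S$.*
2. *For each free $a\in S$ there is a $Q\in\mathcal I$, and for each free $a\notin S$ there is a $Q\in\mathcal O$, such that $\mathrm{gap}(a,Q)\le18\theta\,\mathrm{gap}(a,S)+9h$.*

*Proof.* We begin with $\mathcal I$. For a cluster $Q\subseteq S$, let $\alpha_v(Q)$ and $\beta_v(Q)$ count the members of $S$ above and below $Q$ in $u_v$. Put $D_v(Q)=\min(\alpha_v(Q),\beta_v(Q))$ and $D(Q)=\mathbb E\,D_v(Q)$. These values do not decrease as we go down the tree, and $D(Q)\le\mathrm{gap}(a,S)$ whenever $a\in Q$.

For each scale $r=2^ih/\theta$ with $0\le i\le\lceil\log m\rceil$, let
$$\mathcal T_r=\{Q\subseteq S:\ Q\text{ is a cluster},\ |Q|\ge\theta r,\ D(Q)\le r\}.$$
Suppose that $\mathcal T_r$ has $t$ minimal members. They are disjoint, so in each vote their values $D_v$ average at least $\theta r(t-2)/4$. Hence $t\le4/\theta+2$, and $\mathcal T_r$ is a union of $O(1/\theta)$ chains.

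Cut each chain into classes on which the three numbers
$$\lfloor D(Q)/(\theta r)\rfloor,\qquad\lfloor\log_{1+\theta}|Q|\rfloor,\qquad\lfloor\log_{1+\theta}|S\setminus Q|\rfloor$$
are constant, with $S$ in a class of its own. All three are monotone along the chain, so there are $O(\theta^{-1}\log m)$ classes. Let $\mathcal I$ contain $S$ and, for every scale, the largest member of each class. Also add those children of minimal members of $\mathcal T_r$ that have size at least $\theta r$.

Given a free $a\in S$, take the smallest scale $r\ge\mathrm{gap}(a,S)$. Then $\theta r\le\max(h,\,2\theta\,\mathrm{gap}(a,S))$, so it suffices to find a member of $\mathcal I$ with gap at most $9\theta r$. If $|S|<\theta r$, then $S$ will do.

Otherwise, take the smallest member of $\mathcal T_r$ that contains $a$. Its child containing $a$ has $D\le r$, and hence has size below $\theta r$. If the other child is also smaller than $\theta r$, then the member itself has gap at most $2\theta r$. If not, the other child has gap at most $\theta r$, and it belongs to $\mathcal T_r$ or to $\mathcal I$. So we may assume that $\mathrm{gap}(a,Q)\le2\theta r$ for some $Q\in\mathcal T_r$.

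Let $Q'\in\mathcal I$ be the largest member of a class containing $Q$, and put $s=\min(|Q|,|S\setminus Q|)$. Then $|Q'\setminus Q|\le\theta s$. Fix a voter and consider the end of $Q$ nearest to $a$. By symmetry, say that it is the upper end. Let $\delta_v$ be its distance from $\partial_vS$, so that $\mathbb E\,\delta_v\le3r$. Its distance from the upper end of $Q'$ is $\alpha_v(Q)-\alpha_v(Q')$.

- If $\delta_v\ge s/2$, this distance is at most $\theta s\le2\theta\delta_v$.
- If $\delta_v<s/2$, then $\delta_v=\alpha_v(Q)=D_v(Q)$, and the distance is at most $D_v(Q)-D_v(Q')$.

Both bounds are nonnegative for every voter. Averaging their sum gives
$$\mathrm{gap}(a,Q')\le2\theta r+6\theta r+D(Q)-D(Q')\le9\theta r.$$

To obtain $\mathcal O$, we turn the tree inside out. Write $u_v=(A_v,S,B_v)$ and let $u'_v=(B_v,Z,A_v)$, where $Z$ is a new block of $m$ dummies. Take the clusters disjoint from $S$, together with the sets $(C\setminus Q)\cup Z$ for the clusters $Q\supseteq S$. They form a binary tree with root $S'=(C\setminus S)\cup Z$, and they are intervals in every $u'_v$.

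Each end of such a set corresponds to an end of the original cluster. Its distance from a candidate $a\notin S$ is unchanged if both are on the same side of $Z$, and is at least $m$ otherwise. Thus no gap decreases, and the gap between $a$ and $S'$ equals $\mathrm{gap}(a,S)$. Applying the first part to $S'$ and translating back gives $\mathcal O$. $\square$

### B.2 Estimating Insertion Costs

**Lemma B.2.** *Let $\Delta>0$ and $h=\lceil\eta\sqrt\Delta\,\rceil$. Let $Q$ be a cluster with $|Q|\ge h$ in a solution of cost at most $2\Delta$. There is a string of $O(\eta^{-4}\log m\log(nm))$ bits from which, given the election, one can compute $\mathrm{ins}(a,Q)$ for all $a$ up to an additive error of $h$.*

*Proof.* For a partition $(A,Q,B)$ of $C$, let
$$\varphi_v(i;A,Q,B)=|A\setminus v[i]|+|B\cap v[i]|+\min\big(|Q\cap v[i]|,\ |Q\setminus v[i]|\big).$$
If $u_v=(A_v,Q,B_v)$, then $\mathrm{ins}(a,Q)=\mathbb E\,\varphi_v(\mathrm{pos}_v(a);A_v,Q,B_v)$. As a function of $i$, the difference $|Q\cap v[i]|-|Q\setminus v[i]|$ is monotone. Hence moving one candidate to another part changes $\varphi_v$ by a signed sum of $O(1)$ indicator functions of intervals.

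Some voter has $\mathrm{dist}(v,u_v)\le2\Delta$. By (4), an interval $\hat Q$ of this vote satisfies $|Q\triangle\hat Q|\le4\sqrt{2\Delta}$. By averaging, some $z\in Q$ has $\mathrm{inv}(z)\le4\Delta/h$. The string first specifies $\hat Q$ and $z$.

For each voter, let $\hat A_v$ consist of the candidates outside $\hat Q$ that $v$ ranks above $z$, and let $\hat B_v$ consist of the other candidates outside $\hat Q$. The partitions $(\hat A_v,\hat Q,\hat B_v)$ and $(A_v,Q,B_v)$ can differ only on $Q\triangle\hat Q$ and on candidates inverted with $z$. On average, these are $O(\sqrt\Delta/\eta)=O(h/\eta^2)$ candidates. Therefore
$$\mathrm{ins}(a,Q)=\mathbb E\,\varphi_v(\mathrm{pos}_v(a);\hat A_v,\hat Q,\hat B_v)+\frac1n\sum_{j=1}^Wf_j(a),$$
where $W=O(nh/\eta^2)$. Each $f_j$ has the form $a\mapsto\pm\mathbf 1[\mathrm{pos}_v(a)\in I]$ for some voter $v$ and interval $I$.

We shorten the last sum by Maurey's sampling argument (Pisier 1981). Sample $t=O(\eta^{-4}\log m)$ of the functions $f_j$ and give each the weight $W/(nt)$. By Hoeffding's inequality and a union bound over the candidates, some sample has error at most $h$ for all $a$. The rest of the string specifies $W$ and this sample. $\square$

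### B.3 Proof of Lemma 4.4

Take an optimal solution, and let $\Delta$ be its cost. Descending from the root, always to the child with more free candidates, we reach a balanced cluster $S$. We will modify the solution and $S$ until the algorithm knows $S\cap F$. It then guesses which blocks lie in $S$, and discards all outcomes that are not balanced.

Apply (4) to the orders restricted to $F$. It shows that $S\cap F$ differs in at most $4\sqrt\Delta$ candidates from an interval of some restricted vote. If $\eta\sqrt\Delta\le1$, we guess the interval and the difference, and we are done. Otherwise, we guess $h=\lceil\eta\sqrt\Delta\,\rceil$. We have $2\le h\le2\eta\sqrt\Delta$ and, for small $\eta$, also $4h\le|C|$.

*Making the cluster large.* Suppose that $|S|<h$, so that $|F|<3h$. For GS/cat this is impossible, because $S$ contains the block and we would get $|C|<4h$. For GS, let $R$ be the smallest cluster that contains $S$ and has size at least $4h$. Let $R'$ be its child containing $S$.

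Delete the free candidates of $R'$. Insert them again one after another at what remains of $R$, each at the cluster created by the previous one, and in each vote on the side where $R'$ was. Only pairs inside $R'$ change their order, so the cost grows by at most $8h^2$. The clusters in the resulting chain have size at least $h$. Their numbers of free candidates rise in steps of one, from at most $2|F|/3$ to at least $|F|/3$. So one of them is balanced, and we call it $S$.

Now $|S|\ge h$ and the cost is at most $2\Delta$. We guess an interval $Y$ of a vote restricted to $F$ such that $|Y\triangle(S\cap F)|\le4\sqrt{2\Delta}$.

*One round.* Suppose that the cost is at most $2\Delta$ and that $(S\cap F)\setminus Y$ is nonempty. The case where $Y\setminus S$ is nonempty is symmetric, with inside and outside exchanged. We guess $g=\min(h,\,|(S\cap F)\setminus Y|)$.

Take $\mathcal I$ and $\mathcal O$ from Lemma B.1 with $\theta=\eta^2$, and guess the strings of Lemma B.2 for all their members. Let $\mathrm{in}(a)$ and $\mathrm{out}(a)$ be the smallest estimates of $\mathrm{ins}(a,Q)$ over $\mathcal I$ and over $\mathcal O$, respectively. The algorithm selects the set $Z$ of the $g$ candidates in $F\setminus Y$ with the smallest values of $\mathrm{in}(a)-\mathrm{out}(a)$, and replaces $Y$ by $Y\cup Z$.

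We adjust the solution to this choice. Let $Z_1=Z\setminus S$. By the definition of $g$, there is a set $Z_2\subseteq(S\cap F)\setminus(Y\cup Z)$ with $|Z_2|=|Z_1|$. Insert a copy of each $a\in Z_1$ at the cluster that attains $\mathrm{in}(a)$, and a copy of each $a\in Z_2$ at the cluster that attains $\mathrm{out}(a)$. At $S$ itself, the copies from $Z_1$ go deeper in the tree than those from $Z_2$. Then delete the originals.

All these clusters have size at least two, so a caterpillar remains a caterpillar. The set $(S\setminus Z_2)\cup Z_1$ is a cluster, and it becomes the new $S$. The numbers $|S|$ and $|S\cap F|$ are unchanged, while $|Y\triangle(S\cap F)|$ drops by $g$.

*Cost of a round.* For $a\in Z_1\cup Z_2$, let $\mathrm{new}(a)$ be the one of $\mathrm{in}(a)$ and $\mathrm{out}(a)$ that belongs to the side to which $a$ moves, and let $\mathrm{old}(a)$ be the other one. All sums below range over $Z_1\cup Z_2$, and all quantities refer to the solution before the move. By the choice of $Z$,
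$$\sum\mathrm{new}(a)\le\sum\mathrm{old}(a).$$
In each vote, $a$ has to reach an end of $S$ to get to its new cluster $Q$. Together with (5), this gives
$$\mathrm{gap}(a,S)\le\mathrm{gap}(a,Q)\le\mathrm{inv}(a)+\mathrm{new}(a)+h.$$
By Lemma B.1 and (5),
$$\mathrm{old}(a)\le\mathrm{inv}(a)+18\theta\,\mathrm{gap}(a,S)+10h.$$
We combine the three inequalities, using $\sum\mathrm{inv}(a)\le4\Delta$ and $|Z_1\cup Z_2|\le2h$, and obtain
$$\sum\mathrm{new}(a)\le\sum\mathrm{inv}(a)+O(\theta\Delta+h^2).$$
Before the move, the inversions involving a moved candidate cost at least $\sum\mathrm{inv}(a)-\binom{2h}2$. Afterwards they cost at most $\sum(\mathrm{new}(a)+h)+\binom{2h}2$. No other pair changes its order. So the round raises the cost by $O(\theta\Delta+h^2)=O(\eta^2\Delta)$.

*All rounds.* After $O(\sqrt\Delta/h)+2=O(1/\eta)$ rounds we have $Y=S\cap F$. The cost grows by $O(\eta\Delta)$ in total. For small $\eta$ it therefore stays below $2\Delta$, as each round assumed. Apart from the choice of blocks, the algorithm guesses $O(\eta^{-9}\log^3m\log(nm))$ bits, which gives the claimed running time. $\square$
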